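# Tree Recurrences, Master Theorems, and Complete Expansions in Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fill, Flajolet and Kapur derived complete asymptotic expansions for the moments of costs in three tree recurrences that can be solved explicitly by generating functions. We prove two master theorems that require no explicit solution. They apply to binary splitting laws of a regular asymptotic form and to tolls that expand in powers of $n$ and $\log n$. The first gives complete expansions of all moments. The second gives complete expansions of the distribution itself: the distribution function, or each point probability of an integer cost, is determined up to $O(n^{-A})$ for every $A$. The leading term may be Gaussian, non-Gaussian or oscillating. At the threshold between small and large tolls we obtain every logarithmic order instead.

The cost of a randomized divide-and-conquer algorithm is governed by two data: the law by which an instance is split, and the toll paid for splitting it. Fill, Flajolet and Kapur [10] set out to read the asymptotic behaviour of the cost from these data. For binary search trees, uniform binary trees and union–find trees, they obtained complete expansions of all moments. The present paper dispenses with the explicit solutions on which that work rests, and it passes from the moments to the whole distribution.

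Sections 1 and 2 describe the problem and the class of recurrences treated. The two central sections prove the master theorem for moments (Theorem 1, Section 3) and the master theorem for distributions (Theorem 2, Section 4). Section 5 returns to the models of [10], and Section 6 lists what is left open.

## 1. Introduction

Let $X_n$ be the cost of an instance of size $n$. We take $X_1=0$ and, for $n\ge2$,
$$X_n\overset{d}{=}t_n+X_{K_n}+\widetilde X_{n-K_n},\qquad \mathbb P(K_n=k)=p_{n,k}\quad(1\le k<n).\tag{1}$$
The toll $t_n$ is real, $\widetilde X$ is a copy of $X$, and $K_n$, $X$, $\widetilde X$ are independent. A recurrence whose two parts add up to $n-1$ takes this form when all sizes are increased by one. We write $f_n=\mathbb EX_n$ and $\sigma_n^2=\operatorname{Var}X_n$.

A *monomial* is a function $n^\lambda\log^l n$ with $\lambda\in\mathbb C$ and $l\in\mathbb Z_{\ge0}$. Its *order* is $\Re\lambda$. A sequence has a *complete expansion* if, for every $A$, it is a finite linear combination of monomials plus $O(n^{-A})$. Such sequences form an algebra $\mathcal A$.

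When $p_{n,k}$ is proportional to $a_kb_{n-k}$, the generating function of the means satisfies
$$(ab)\odot(f-t)=(a\odot f)\,b+a\,(b\odot f),$$
where $\odot$ is the Hadamard product. The closure theorems of [10] apply once such an equation has been solved. In general it cannot be solved, because the unknown sits inside the Hadamard products. Theorem 1 shows that $f$, and every higher moment, lies in $\mathcal A$ all the same.

Let $\gamma$ be the largest order of a monomial other than $n$ in the expansion of $f_n$ (with $\gamma=-\infty$ if there is none). Theorem 2 shows that this number governs the law of $X_n$:

| | Fluctuations | Leading term | Error, for every $A$ |
|---|---|---|---|
| $\gamma<1/2$ | $\sqrt n$ | normal | $n^{-A}$ |
| $\gamma=1/2$ | $\sqrt n$ times a power of $\log n$ | normal | $(\log n)^{-A}$ |
| $\gamma>1/2$ | $n^\gamma$ times a power of $\log n$ | depends on the model, may oscillate | $n^{-A}$ |

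For an integer cost with fluctuations of size $n^\gamma$ and no oscillation, the result reads
$$\mathbb P(X_n=m)=\frac1{n^\gamma}\sum_{\Re\lambda\ge-A}n^\lambda\log^l n\;h_{\lambda,l}\Big(\frac{m-f_n}{n^\gamma}\Big)+O(n^{-A}),\tag{2}$$
uniformly in $m$, where the $h_{\lambda,l}$ are Schwartz functions.

The general theory of (1) has mostly concerned main terms. Roura's master theorem [22] gives the main term of the mean. Limit laws come from the contraction method [20, 21] and the method of moments [12, 13, 18]; see [16] for recent work on split trees. Finer expansions of moments are available for families with an exact structure, such as an explicit generating function [10], a Cauchy–Euler equation [5], or the fragmentation process behind beta-splitting trees [2, 6].

Less is known about distributions. Hwang [17] obtained optimal rates and local limit theorems for search trees in the normal range. For Quicksort, Fill and Janson [11] bounded the rate of convergence, and Bollobás, Fill and Riordan [3] proved a local limit theorem. Denisov, Kolb and Wachtel [7] proved one for the area of excursions. Expansions of higher order are classical for quasi-powers [15, Ch. IX], but that framework does not cover tolls such as $n^\alpha$. We know of no earlier theorem that gives complete expansions, of moments or of laws, for a general class of splitting laws.

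Several ingredients are borrowed. We use harmonic sums [14] and the Mellin bootstrap familiar from elliptic equations on cones [19]. Correcting an approximate solution and appealing to stability is standard in numerical analysis [24]. Our stability estimate is a Fourier form of the contraction method, the bound on exponential moments follows Rösler [21], and smoothing by many small subtrees is the idea of [3].

## 2. Regular tree recurrences

Throughout, $y=k/n$, $\bar y=1-y$ and $\eta=\min(y,\bar y)$. The letters $c$, $C$, $\delta$ denote positive constants that may change from line to line, with $\delta$ small. We write $\nabla u_n=u_n-u_{n-1}$.

### 2.1 The hypotheses

**Definition.** A splitting law is *regular* if, for all large $n$, $p_{n,k}$ is proportional to
$$w_{n,k}=n^{1+\beta_1+\beta_2}\,a_k\,b_{n-k}\,\varphi(k/n).\tag{3}$$
Here $\varphi$ is smooth and positive on $[0,1]$, and $a,b\in\mathcal A$ are nonnegative, with
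$$a_k=k^{-1-\beta_1}(1+O(k^{-\delta})),\qquad b_k=k^{-1-\beta_2}(1+O(k^{-\delta})),\qquad \beta:=\max(\beta_1,\beta_2)<1.$$

For the finitely many other $n$ we put $w_{n,k}=p_{n,k}$. Set $Z_n=\sum_kw_{n,k}$ and
$$\mathcal Du_n=\sum_kw_{n,k}(u_n-u_k-u_{n-k}),\qquad\text{so that}\qquad \mathcal Df_n=Z_nt_n.\tag{4}$$
The operator $\mathcal D$ annihilates the sequence $n$. The *shape function* and the *indicial function* are
$$\rho(y)=y^{-1-\beta_1}\bar y^{-1-\beta_2}\varphi(y),\qquad \Psi(z)=\int_0^1(1-y^z-\bar y^z)\rho(y)\,dy\quad(\Re z>\beta).\tag{5}$$

For distributions we need one of two arithmetic conditions on a toll $t\in\mathcal A$.

- **(N)** The expansion of $t_n$ is not a polynomial in $n$.
- **(L)** The $t_n$ are integers and, for every $i_0$, the differences $t_{i+1}-t_i$ with $i\ge i_0$ have greatest common divisor $1$.

### 2.2 Examples

*Binary search trees* have $a=b=\varphi=1$. Thus $\beta=-1$, $Z_n=1-1/n$ and $\Psi(z)=(z-1)/(z+1)$.

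*Uniform binary trees* have $a_k=b_k=4\sqrt\pi\,4^{-k}C_{k-1}$, where $C_k$ is a Catalan number. *Union–find trees* have $a_k=b_k=\sqrt{2\pi}\,k^{k-1}e^{-k}/k!$. In both cases
$$\varphi=1,\qquad\beta=\tfrac12,\qquad \Psi(z)=4\sqrt\pi\,\frac{\Gamma(z-\frac12)}{\Gamma(z-1)},$$
and $Z_n$ is asymptotic to $4\sqrt{\pi n}$ and $2\sqrt{2\pi n}$ respectively.

Also regular are median-of-$(2r+1)$ Quicksort, with $a_k=b_k=r!\binom{k-1}r$, and Aldous's beta-splitting trees [1], with $a_k=b_k=\Gamma(k+x+1)/k!$ for a parameter $x>-2$. The factor $\varphi$ allows an arbitrary smooth positive change of shape.

### 2.3 First estimates

Monomials are linearly independent on $[1,2]$. Writing $n=mx$, we see that in a combination $P$ of a fixed finite set of monomials, for large $m$,
$$|\text{coefficient of }n^\lambda\log^l n|\le m^{-\Re\lambda}\log^C m\,\max_{m\le n\le 2m}|P(n)|.\tag{6}$$
The same rescaling shows that leading terms cannot cancel. Hence expansions are unique. Moreover, if $u\in\mathcal A$ is $O(n^\alpha\log^qn)$, then so is each of its terms, and $\nabla^ju=O(n^{\alpha-j}\log^qn)$.

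From (3),
$$w_{n,k}=n^{-1}\rho(y)\big(1+O((n\eta)^{-\delta})\big)=O(n^{-1}\eta^{-1-\beta}).\tag{7}$$
For $\beta\ne0$ this gives $Z_n=c\,n^{\max(\beta,0)}(1+O(n^{-\delta}))$.

Suppose that $F_{n,k}$ and $F(y)$ are $O(\eta^{\beta+\delta})$, that $F_{n,k}=F(y)+O((n\eta)^{-\delta})$, and that $F'=O(1/\eta)$. Then
$$\sum_kw_{n,k}F_{n,k}=\int_0^1F\rho+O(n^{-\delta'}),\tag{8}$$
where $\delta'>0$ depends only on $\delta$ and $w$. To see this, discard the range $\eta<n^{-\delta''}$, with $\delta''$ small, and treat the rest as a Riemann sum.

Induction on $n$ gives a *comparison principle*: if $u_n\le v_n$ for $n<n_1$ and $\mathcal Du_n\le\mathcal Dv_n$ for $n\ge n_1$, then $u\le v$. We mostly use it with
$$\mathcal D(n^q)\ge c_q\,n^q\qquad(q>1,\ n\ge2).\tag{9}$$
This holds because every summand is positive and the range $\eta\ge1/3$ carries weight bounded below for large $n$.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac13]$, vanishes beyond $\frac23$, and satisfies $\chi(y)+\chi(\bar y)=1$ on $[0,1]$. Put $W_{n,k}=w_{n,k}+w_{n,n-k}$ and $\rho_s(y)=\rho(y)+\rho(\bar y)$.

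**Lemma 1.** *The function $\Psi$ is meromorphic in $\mathbb C$. In each vertical strip it has finitely many zeros and poles, and $\Re\Psi\ge c$ for large $|\Im z|$. There is $\gamma_*$ with $\max(\beta,0)<\gamma_*<1$ such that the only zero with $\Re z\ge\gamma_*$ is a simple zero at $1$.*

*Proof.* We have $\Psi(z)=\int\chi\rho_s(1-\bar y^z)-\int\chi\rho_s\,y^z$. Integration by parts continues the second integral meromorphically and shows that it tends to $0$ as $|\Im z|\to\infty$ in strips.

The first integral is entire. For $y<\varepsilon$ we have $\Re(1-\bar y^z)\ge-Cy$. By the Riemann–Lebesgue lemma, the real part of the integral is therefore at least $\int_\varepsilon^1\chi\rho_s-C\varepsilon^{1-\beta}-o(1)$. This is positive for small $\varepsilon$.

Finally, if $\Re z\ge1$ and $z\ne1$, the integrand in (5) has positive real part almost everywhere. Also $\Psi'(1)>0$. ∎

## 3. Complete expansions of moments

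**Theorem 1** (Master theorem for moments). *Let the splitting law be regular.*

*(a) If $\mathcal Du\in\mathcal A$, then $u\in\mathcal A$.*

*(b) If $t\in\mathcal A$, then every moment and every cumulant of $X_n$ belongs to $\mathcal A$.*

We first show that the operations in (4) preserve $\mathcal A$. We then show that a solution varies smoothly with $n$. This lets us replace $\mathcal D$ by an operator that the Mellin transform diagonalizes.

### 3.1 Convolutions

A *profile* is a smooth function on $(0,1]$ that vanishes near $1$ and has, at $0$, a complete expansion in terms $y^\nu\log^ly$ that may be differentiated termwise.

**Lemma 2.** *If $u,v\in\mathcal A$ and $\Theta$ is a profile, then $\sum_{k<n}u_k\Theta(k/n)$ and $\sum_kw_{n,k}u_kv_{n-k}$ belong to $\mathcal A$. In particular $Z\in\mathcal A$, and $\mathcal D$ preserves $\mathcal A$.*

*Proof.* The transform $\widehat\Theta(z)=\int_0^1\Theta(y)y^{z-1}dy$ is meromorphic. In each vertical strip it has finitely many poles and decays faster than any power. For $c$ large,
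$$\sum_{k<n}k^\lambda\log^lk\;\Theta(k/n)=\frac{(-1)^l}{2\pi i}\int_{\Re z=c}\zeta^{(l)}(z-\lambda)\,\widehat\Theta(z)\,n^z\,dz.$$
Since $\zeta^{(l)}$ grows polynomially in strips, moving the line to the left gives a complete expansion.

It remains to treat a remainder $u_k=O(k^{-A'})$, with $A'$ as large as we wish. Insert the expansion of $\Theta$ up to $O(y^A)$ and extend the resulting sums over $k$ to infinity. The total error is $O(n^{-A})$.

In the second sum insert $\chi(y)+\chi(\bar y)$. On the support of $\chi(y)$, expand $b_{n-k}v_{n-k}$ to high order, using
$$(n-k)^\lambda\log^l(n-k)=n^\lambda\bar y^\lambda(\log n+\log\bar y)^l.$$
Each term is a monomial in $n$ times a sum of the first kind. The other half is symmetric. ∎

### 3.2 Differences

**Lemma 3.** *If $\mathcal Du\in\mathcal A$, there is $\alpha$ such that $\nabla^ju_n=O(n^{\alpha-j})$ for all $j\ge0$.*

*Proof.* Choose $\alpha>1$ with $\mathcal Du=O(n^\alpha)$. The case $j=0$ follows from (9) and the comparison principle.

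Let $j\ge1$ and assume the bound for lower differences. For small $\varepsilon>0$ put $V_{n,k}=\chi(y/\varepsilon)W_{n,k}$. Then
$$\mathcal Du_n=\Omega_nu_n+\sum_kV_{n,k}(u_n-u_{n-k})-S_n,\tag{10}$$
where
$$\Omega_n=\sum_kw_{n,k}\big(1-\chi(y/\varepsilon)-\chi(\bar y/\varepsilon)\big),\qquad S_n=\sum_k\big(1-\chi(\bar y/\varepsilon)\big)W_{n,k}u_k .$$
The sequence $\Omega$ is a bounded member of $\mathcal A$. For large $n$ it exceeds a constant $c_0>0$ that does not depend on $\varepsilon$.

In $S_n$ we have $n-k\ge\varepsilon n/3$. Each difference in $n$ at fixed $k$ therefore gains a factor $1/n$, and $\nabla^jS_n=O(n^{\alpha-j})$. For the same reason,
$$|\nabla_n^iV_{n,k}|\le C_i\,n^{-1-i}y^{-1-\beta}\,\mathbf 1_{y\le\varepsilon}$$
for large $n$, with $C_i$ independent of $\varepsilon$.

Apply $\nabla^j$ to (10), use Leibniz's rule, and put $v=\nabla^ju$. Consider a term in which $i\ge1$ differences fall on $V$. The remaining factor is at most $k\max_{n/2\le m<n}|\nabla^{j-i+1}u_m|$. For $i\ge2$ the induction hypothesis applies. We obtain
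$$\Big|\Omega_nv_n+\sum_kV_{n,k}(v_n-v_{n-k})\Big|\le C_j\,\varepsilon^{1-\beta}\max_{n/2\le m<n}|v_m|+O(n^{\alpha-j}).$$

Suppose that $n$ is large and that $|v_m|m^{j-\alpha}$, for $m\le n$, is greatest at $m=n$. Then $|v_{n-k}|\le(1+C_jy)|v_n|$ for $y\le1/2$. Consequently
$$(c_0-C_j'\varepsilon^{1-\beta})|v_n|=O(n^{\alpha-j}).$$
For $\varepsilon$ small, this bounds all the successive maxima of $|v_n|n^{j-\alpha}$. ∎

### 3.3 Proof of Theorem 1

A *symbol of order $\alpha$* is a smooth function $g$ on $(0,\infty)$ that vanishes on $(0,\frac12]$ and satisfies $g^{(j)}(x)=O(x^{\alpha-j})$ for all $j$. We regard monomials as symbols by multiplying them by a cutoff equal to $1$ on $[1,\infty)$.

The sequence $u$ of Lemma 3 is the restriction of a symbol (compare [23, §4.5]). Indeed, take a Schwartz function $\psi$ with $\psi(0)=1$, with $\psi(k)=0$ at the other integers, and with Fourier transform supported inside $(-2\pi,2\pi)$. Then $\psi^{(j)}=\nabla^j\psi_j$ for a Schwartz function $\psi_j$. The $j$th derivative of $\sum_ku_k\psi(x-k)$ is thus $\sum_k\nabla^ju_k\,\psi_j(x-k)=O(x^{\alpha-j})$.

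Since $\mathcal D$ preserves $\mathcal A$, part (a) follows by iterating the next assertion.

**Claim.** *There is $\delta_0>0$, depending only on $w$, with the following property. If $g$ is a symbol of order $\alpha$ and $\mathcal Dg\in\mathcal A$, then $g$ is a finite combination of monomials plus a symbol of order $\alpha-\delta_0$.*

*Step 1: comparison with an integral operator.* Let
$$\mathcal D_0g(x)=\int_0^1\big(g(x)-g(xy)-g(x\bar y)\big)\rho(y)\,dy.$$
We show that, for a finite combination $P$ of monomials,
$$\mathcal Dg(n)-\mathcal D_0g(n)=P(n)+O(n^{\alpha-3\delta_0}).\tag{11}$$

Write
$$\mathcal Dg(n)=\sum_k\chi(y)W_{n,k}\big(g(n)-g(n-k)\big)-\sum_k\chi(y)W_{n,k}\,g(k),$$
and split $\mathcal D_0g$ in the same way. By (8), the first sum differs from its integral by $O(n^{\alpha-\delta'})$.

For the second sum we use a dyadic estimate. Let $\mu$ be a complex measure on $[\frac12,\infty)$ such that
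$$\Big|\int\psi(x/N)\,d\mu\Big|\le C\|\psi\|_{C^1}N^\tau$$
for all $N\ge\frac12$ and all $\psi$ supported in $[\frac12,2]$. Then, for $\Theta$ smooth and compactly supported on $[0,\infty)$,
$$\int\Theta(x/n)\,d\mu=\text{a polynomial in }1/n\;+\;O(n^\tau\log n).\tag{12}$$
To prove this, take a dyadic partition of unity and subtract from $\Theta$ its Taylor terms of degree less than $j_0=\max(0,\lceil-\tau\rceil)$. Those terms give convergent dyadic series, which form the polynomial. The rest contributes $O(N^\tau(N/n)^{j_0})$ at a scale $N\le n$. At a scale $N>n$ it contributes $O(N^\tau(N/n)^{j_0-1})$, or nothing for large $N/n$ if $j_0=0$. Summing over the scales gives (12).

Now expand $b_{n-k}$:
$$\chi(y)w_{n,k}=n^{\beta_1}a_k\Big(\Theta_0(y)+\sum n^\nu\log^ln\;\Theta_{\nu,l}(y)+O(n^{-A})\Big).$$
Here $\Re\nu\le-\delta$, the $\Theta$'s are smooth, and $\Theta_0(y)=\chi(y)\rho(y)y^{1+\beta_1}$.

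Let $\mu_1$ put mass $a_kg(k)$ at each integer $k$. For the terms $\Theta_{\nu,l}$, apply (12) to $\mu_1$ with $\tau=\alpha-\beta_1$. The term $\Theta_0$, minus the corresponding integral, is covered by (12) for the measure $\mu_1-x^{-1-\beta_1}g(x)\,dx$ with $\tau=\alpha-\beta_1-\delta$. The part $w_{n,n-k}$ of $W_{n,k}$ is symmetric. This proves (11).

*Step 2: from integers to real arguments.* Since $x\,d/dx$ commutes with $\mathcal D_0$, the function $\mathcal D_0g$ is a symbol of order $\max(\alpha,1)$. Subtract suitable monomials from it. By (11) and the hypothesis, we get a symbol $E$, of some order, that is $O(n^{\alpha-3\delta_0})$ at the integers.

On $[x,x+x^{1-\varepsilon}]$, the function $E$ is approximated to any required power of $1/x$ by a Taylor polynomial of fixed large degree. That polynomial is $O(x^{\alpha-3\delta_0})$ at the integers of the interval. Hence
$$E^{(j)}(x)=O\big(x^{\alpha-3\delta_0-j(1-\varepsilon)}\big).$$
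As $\varepsilon$ is arbitrary, $E$ is a symbol of order $\alpha-2\delta_0$.

*Step 3: Mellin inversion.* Let $g^*(z)=\int g(x)x^{-z-1}dx$. For large $\Re z$ we have $(\mathcal D_0g)^*=\Psi g^*$.

By Step 2, the left side is meromorphic for $\Re z>\alpha-2\delta_0$. It has finitely many poles there and decays rapidly in vertical strips. By Lemma 1, the same holds for $g^*$.

Move the line of inversion to a pole-free line with real part between $\alpha-2\delta_0$ and $\alpha-\delta_0$. The residues are combinations of monomials. After a cutoff, the remaining integral is a symbol of order $\alpha-\delta_0$. This proves the Claim and part (a).

For (b), raise (1) to the power $j$. The moments $m^{(j)}_n=\mathbb EX_n^j$ satisfy
$$\mathcal Dm^{(j)}_n=\sum_{\substack{j_0+j_1+j_2=j\\ j_1,j_2<j}}\binom j{j_0,j_1,j_2}t_n^{j_0}\sum_kw_{n,k}\,m^{(j_1)}_km^{(j_2)}_{n-k}.$$
Lemma 2 and part (a) give $m^{(j)}\in\mathcal A$ by induction. Cumulants are polynomials in the moments. ∎

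### 3.4 Main terms

Below, $c_1$ and $c_1'$ denote constants of any sign, or constant vectors.

**Lemma 4.** *Let $\mathcal Du\in\mathcal A$.*

*(a) If $\mathcal Du=O(n^\alpha\log^qn)$ with $\alpha\ge\gamma_*$, then*
$$u_n=c_1n+c_1'\,n\log^{q+1}n+O(n^\alpha\log^qn),$$
*where $c_1'=0$ unless $\alpha=1$. Hence $u_k+u_{n-k}-u_n=O(\eta^\tau n^\alpha\log^qn)$ for every $\tau<\min(\alpha,1)$.*

*(b) Let $u$ be vector-valued, with $\mathcal Du=n^M(v+O(n^{-\delta}))$. Suppose that the eigenvalues of the matrix $M$ differ from $1$ and have a common real part greater than $\gamma_*$. Then*
$$u_n=c_1n+n^M\big(\Psi(M)^{-1}v+O(n^{-\delta'})\big).$$
*If instead $\mathcal Du=vn+O(n^{1-\delta})$, then $u_n=v\,n\log n/\Psi'(1)+c_1n+O(n^{1-\delta'})$.*

*Proof.* For $\Re z\ge\gamma_*$, (8) gives
$$\mathcal D(n^z\log^ln)=\partial_z^l\big(\Psi(z)n^z\big)+O(n^{\Re z-\delta}).$$
By (7), $\mathcal D$ preserves the bound $O(n^\alpha)$ within $\mathcal A$ when $\alpha>\max(\beta,0)$. We know that $u\in\mathcal A$. Remove its term $c_1n$ and compare leading monomials. They cannot cancel, because the only relevant zero of $\Psi$ is the simple zero at $1$. ∎

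## 4. Complete expansions of distributions

Let $P$ be the sum of the terms of order $\gamma$ in $f_n$, omitting any multiple of $n$.

**Theorem 2** (Master theorem for distributions). *Let the splitting law be regular, and let $t\in\mathcal A$ satisfy (N) or (L). If $\gamma>1/2$, assume that $\beta\ne0$.*

*(a) Suppose that $\gamma\ne1/2$. There are a real $d\times d$ matrix $G$ and Schwartz functions $h_{\lambda,l}$ on $\mathbb R^d$ with the following properties. The function $h_{0,0}$ is a probability density. All other indices have $\Re\lambda<0$, and finitely many have $\Re\lambda\ge-A$ for each $A>0$. Let $\nu_n^A$ be the image of the signed measure*
$$\sum_{\Re\lambda\ge-A}n^\lambda\log^ln\;h_{\lambda,l}(x)\,dx$$
*under the map $x\mapsto f_n+(n^Gx)_1$, where the subscript denotes the first coordinate. Then, for every $A>0$,*
$$\sup_{x\in\mathbb R}\big|\mathbb P(X_n\le x)-\nu_n^A(-\infty,x]\big|=O(n^{-A})\qquad\text{under (N)},\tag{13}$$
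$$\sup_{m\in\mathbb Z}\Big|\mathbb P(X_n=m)-\frac{d\nu_n^A}{dx}(m)\Big|=O(n^{-A})\qquad\text{under (L)}.\tag{14}$$
*If $\gamma<1/2$, then $d=1$, $G=1/2$, and $h_{0,0}$ is a normal density. If $\gamma>1/2$, the eigenvalues of $G$ have real part $\gamma$. If in addition $P$ is a multiple of $n^\gamma$ or of $n\log n$, then $d=1$ and $G=\gamma$.*

*(b) Suppose that $\gamma=1/2$, and let $\ell$ be the highest power of $\log n$ in $P$. Then $\sigma_n^2\asymp n\log^{2\ell+1}n$. For $j\ge3$, the $j$th cumulant of $X_n/\sigma_n$ is $O(\log^{-j/2}n)$. For every $A$, let $\nu_n^A$ be a sufficiently long section of the Edgeworth series formed with the cumulants of $X_n$. Then (13) and (14) hold with the errors $O(\log^{-A}n)$ and $O(\sigma_n^{-1}\log^{-A}n)$ respectively.*

Put $Y_n=X_n-f_n$ and $\Delta_{n,k}=t_n+f_k+f_{n-k}-f_n$. Then
$$Y_n\overset d=\Delta_{n,K_n}+Y_{K_n}+\widetilde Y_{n-K_n},\qquad \sum_kw_{n,k}\Delta_{n,k}=0.\tag{15}$$
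Let $\phi_n=\mathbb Ee^{i\theta Y_n}$. The *residual* of a sequence $\widetilde\phi$ is
$$R_n=\sum_kw_{n,k}\big(\widetilde\phi_n-e^{i\theta\Delta_{n,k}}\widetilde\phi_k\widetilde\phi_{n-k}\big).$$
It vanishes for $\widetilde\phi=\phi$. At low frequencies we shall construct sequences with small residual. At the other frequencies we show that $\phi_n$ is negligible.

### 4.1 Stability and decay

In this subsection $\theta$ is real. Lemmas 5 and 6 hold equally for vector-valued costs.

**Lemma 5.** *Let $q\ge2$ and $\widetilde\phi_1=1$. Suppose that $|R_k|\le\varepsilon(k/n)^q$ for $2\le k\le n$, where $\varepsilon\le\varepsilon_0(q)$. Then $|\widetilde\phi_n-\phi_n|\le C_q\varepsilon$.*

*Proof.* Since $|\phi_j|\le1$, the errors $e_k=|\widetilde\phi_k-\phi_k|$ satisfy
$$\mathcal De_k\le|R_k|+\sum_jw_{k,j}e_je_{k-j}.$$
Suppose that $e_j\le B\varepsilon(j/n)^q$ for $j<k$. By (7), the last sum is at most $CB^2\varepsilon^2(k/n)^q$. By (9), the bound extends to $j=k$ if $B=2/c_q$ and $\varepsilon$ is small. ∎

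**Lemma 6.** *There are constants $L,\tau>0$ with the following property. If $|\phi_k|\le1-\varepsilon$ for $N\le k\le LN$, then $|\phi_n|\le\exp(-\varepsilon(n/LN)^\tau)$ for all $n\ge N$.*

*Proof.* Take $\tau=\min(1,1-\beta)/2$. Let $v_n=\varepsilon(n/LN)^\tau$ for $n\ge N$ and $v_n=0$ otherwise. The bound $|\phi_n|\le e^{-v_n}$ holds for $n\le LN$. By induction it holds for all $n$, provided that
$$\sum_kw_{n,k}\big(e^{v_n-v_k-v_{n-k}}-1\big)\le0\qquad(n>LN).$$
The terms with $n\eta\ge N$ are nonpositive, by concavity. Those with $\eta\ge1/3$ add up to at most $-c\min(1,v_n)$.

Each term with $n\eta<N$ has exponent at most $Cv_n\eta$, which is bounded. These terms add up to at most
$$Cv_n(N/n)^{1-\beta}\le CL^{\beta-1}\min(1,v_n).$$
It suffices to take $L$ large. ∎

**Lemma 7.** *Fix $\theta_0,A>0$. Then $\phi_n=O(n^{-A})$ uniformly for $\theta_0\le|\theta|\le n^A$ under (N), and for $\theta_0\le|\theta|\le\pi$ under (L). In both cases $\sigma_n>0$ for all large $n$.*

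*Proof.* Choose $k_0$ such that $p_{n,k}\ge cn^{-C}$ whenever $k,n-k\ge k_0$. Let $i\ge2k_0$ and $M\ge i+2k_0+1$. From an instance of size $M$, split off a part of size $i+k_0+1$. This part can be broken into pieces of sizes $k_0$, $i-k_0$, $k_0+1$ in two ways, through an intermediate part of size $i$ or of size $i+1$.

Each way has probability at least $cM^{-C}$, and the two costs differ by $t_{i+1}-t_i$. So $\sigma_M>0$ for large $M$, and
$$1-|\phi_M|\ge cM^{-C}\operatorname{dist}\big(\theta(t_{i+1}-t_i),\,2\pi\mathbb Z\big)^2.\tag{16}$$

Under (L), finitely many of the differences $t_{i+1}-t_i$ have greatest common divisor $1$. For one of them the distance in (16) is at least $c$. Lemma 6 applies with $N$ and $\varepsilon$ fixed.

Under (N), let $\alpha$ be the largest order of a nonpolynomial monomial in $t$. For large $j$, the leading terms of $\nabla^jt$ have order $\alpha-j$. By (6), for each large $m$ there is $i\in[m,2m]$ with
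$$m^{\alpha-j-1}\le|\nabla^jt_i|\le m^{\alpha-j+1}.$$
Take the least $m$, above a large constant depending on $j$, for which $|\theta|m^{\alpha-j+1}\le1$. Then $c_jm^{-2}\le|\theta\nabla^jt_i|\le1$.

Since $\nabla^jt_i$ is an integer combination of $j$ first differences, one of these makes the distance in (16) at least $c_j'm^{-2}$. Apply Lemma 6 with $N=10m$ and $\varepsilon=c_j''m^{-C}$, where $C$ does not depend on $j$. We have $m=O(n^{A/(j-\alpha-1)})$. For $j$ large enough, the resulting bound is $O(\exp(-n^{\tau/2}))$. ∎

We also record a nondegeneracy property.

**(ND)** *Let $v$ be a combination of monomials of one order $\gamma\ge1/2$, and suppose that $v$ is not a multiple of $x$. Then $v(y)+v(\bar y)$ is not constant on any interval.*

Otherwise it would be constant on $(0,1)$, so $v$ would be analytic at $0$. Then $v$ would be a multiple of $x^\gamma$ with $\gamma\ge2$ an integer, and $y^\gamma+\bar y^\gamma$ is not constant.

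### 4.2 Small and critical tolls

If $\gamma<1/2$, choose an irrational $\gamma'$ with $\max(\gamma,\gamma_*/2)<\gamma'<1/2$, and put $\omega_n=n^{\gamma'}$. If $\gamma=1/2$, put $\gamma'=1/2$ and $\omega_n=\sqrt n\,(1+\log n)^\ell$. Let $\tau=\gamma_*/2$.

We have $f_k+f_{n-k}-f_n=O(\omega_n\eta^\tau)$, and $\Delta_{n,k}$ is this quantity minus its average. Since $2\tau>\beta$, the numbers $\xi_{n,k}=\eta^\tau+|\Delta_{n,k}|/\omega_n$ satisfy
$$\xi_{n,k}=O(1),\qquad\sum_kw_{n,k}\xi_{n,k}^2=O(1).$$

*Cumulants.* Let $\kappa_j(n)$ be the $j$th cumulant of $X_n$. Put $\Delta^{(1)}=\Delta$ and, for $j\ge2$,
$$\Delta^{(j)}_{n,k}=\kappa_j(k)+\kappa_j(n-k)-\kappa_j(n).$$
By (15), as formal series in $z$,
$$\sum_kw_{n,k}\Big\{\exp\Big(\sum_{j\ge1}\Delta^{(j)}_{n,k}\frac{z^j}{j!}\Big)-1\Big\}=0.\tag{17}$$
For $j\ge2$, the coefficient of $z^j$ expresses $\mathcal D\kappa_j$ through products of at least two factors $\Delta^{(i)}$, whose indices add up to $j$. Induction and Lemma 4(a) give
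$$\mathcal D\kappa_j=O(\omega_n^j),\quad\Delta^{(j)}_{n,k}=O(\omega_n^j\xi_{n,k})\quad(j\ge2),\qquad \kappa_j=O(n+\omega_n^j)\quad(j\ge3).\tag{18}$$

*The variance.* We have $\mathcal D\sigma^2=\sum_kw_{n,k}\Delta_{n,k}^2\ge0$.

Suppose first that $\gamma<1/2$. Lemma 4(a) gives $\sigma_n^2=c_2n+O(n^{2\gamma'})$, and we claim that $c_2>0$. Choose $k_1$ such that $\sigma_n>0$ for $n\ge k_1$. Let $v_n=(n+n^{\gamma_*})\mathbf 1_{n\ge k_1}$. Then $\mathcal Dv_n\sim\Psi(\gamma_*)n^{\gamma_*}$, and $\Psi(\gamma_*)<0$. The comparison principle gives $\sigma_n^2\ge cv_n$.

Suppose next that $\gamma=1/2$. For $\eta\ge1/3$,
$$\Delta_{n,k}/\omega_n=\text{a constant depending on }n\;+\;v(y)+v(\bar y)+o(1).$$
Here $v$ also depends on $n$, but stays in a compact set of nonzero combinations of powers of order $1/2$. By (ND), $\mathcal D\sigma^2\asymp\omega_n^2$. Comparison with sequences $c\,n\log^{2\ell+1}n\pm Cn$ gives $\sigma_n^2\asymp n\log^{2\ell+1}n$.

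*The characteristic function.* Take $J$ with $(J+1)\gamma'\ge2$, and put
$$\widetilde\phi_k=\exp\sum_{j=2}^J\kappa_j(k)\frac{(i\theta)^j}{j!}.$$
Let $\theta$ be real with $\omega_n|\theta|\le c$, and let $n$ be large. By (18) and the lower bound on the variance, $\widetilde\phi_k=O(1)$ for $k\le n$.

The residual $R_k$ equals $-\widetilde\phi_k$ times the left side of (17) at size $k$, with the inner sum cut at $J$ and with $z=i\theta$. That function of $z$ is entire and has no Taylor terms of degree at most $J$. By (18), it is bounded for $\omega_k|z|\le1$. Schwarz's lemma gives $R_k=O((\omega_k|\theta|)^{J+1})$. Since $\omega_k\le(k/n)^{\gamma'}\omega_n$, Lemma 5 yields
$$\phi_n=\widetilde\phi_n+O\big((\omega_n|\theta|)^{J+1}\big).\tag{19}$$

Put $\epsilon_n=\omega_n/\sigma_n$. By (18), $\kappa_j/\sigma_n^j=O(\epsilon_n^{j-2})$ for $j\ge3$. For $\sigma_n|\theta|\le\epsilon_n^{-1/4}$, expanding the exponential in (19) therefore gives the Edgeworth series, accurate to any prescribed power of $\epsilon_n$. If $\gamma=1/2$, then $\epsilon_n\asymp\log^{-1/2}n$.

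If $\gamma<1/2$, then $\epsilon_n$ is a negative power of $n$, and we may insert the complete expansions of the cumulants. With $\Phi_n(s)=\mathbb Ee^{isY_n/\sqrt n}$ we obtain, for every $A$ and some $N=N(A)$,
$$\Phi_n(s)=\sum_{\Re\lambda\ge-A}n^\lambda\log^ln\;g_{\lambda,l}(s)+O\big(n^{-A}(1+|s|)^N\big).\tag{20}$$
Each $g_{\lambda,l}$ is a polynomial times $e^{-c_2s^2/2}$. The estimate holds for all real $s$, since it is trivial for $|s|\ge n^\delta$ once $N$ is large.

### 4.3 Large tolls

Now let $\gamma>1/2$ and $\beta\ne0$. We prove (20) for a vector-valued cost whose first coordinate is $Y_n$.

**Reduction to a self-similar problem.** The dilates of $P$ span, modulo the function $x$, a real space of finite dimension $d$. Represent a basis by combinations $P_1=P,P_2,\dots,P_d$ of monomials of order $\gamma$, and let $\mathbf P$ be their column vector. There is a matrix $G$, with eigenvalues of real part $\gamma$, such that $\mathbf P(nx)-n^G\mathbf P(x)$ is linear in $x$.

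Put $\mathbf f=(f,P_2,\dots,P_d)^{\mathsf T}$ and $\mathbf t=\mathcal D\mathbf f/Z$. Since $\beta\ne0$, we have $1/Z\in\mathcal A$, and so $\mathbf t\in\mathcal A$. Define
$$\boldsymbol\Delta_{n,k}=\mathbf t_n+\mathbf f_k+\mathbf f_{n-k}-\mathbf f_n,$$
and define $\mathbf Y_n$ by (15) with $\mathbf Y_1=0$. For row vectors $s$, let
$$\Phi_n(s)=\mathbb E\exp(i\,s\,n^{-G}\mathbf Y_n).$$
Fix $\gamma'\in(1/2,\gamma)$ and a Euclidean norm in which $|s\,y^G|\le y^{\gamma'}|s|$ for $0<y\le1$.

Write $\mathbf f_n=c_1n+\mathbf P(n)+\mathbf r_n$ with $\mathbf r_n=O(n^{\gamma-\delta})$. With $H(y)=\mathbf P(y)+\mathbf P(\bar y)-\mathbf P(1)$, we have
$$D_{n,k}:=n^{-G}\boldsymbol\Delta_{n,k}=H(y)+n^{-G}(\mathbf r_k+\mathbf r_{n-k}-\mathbf r_n)+n^{-G}\mathbf t_n.\tag{21}$$
The sum of the first two terms is $H(y)+O(n^{-\delta})$, and it is $O(\eta^\tau)$ for some $\tau>1/2$. The third term is minus the average of that sum. If $\beta<0$, it is a constant plus $O(n^{-\delta})$, by (8). If $\beta>0$, it is $O(n^{-\min(\beta,\tau)}\log n)$.

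Since $\eta\ge1/n$, in both cases $D_{n,k}$ is bounded and
$$\sum_kw_{n,k}D_{n,k}=0,\qquad |D_{n,k}|^2=O(\eta^{\beta+\delta}),\qquad D_{n,k}=D(y)+O(n^{-\delta}),\tag{22}$$
where $D(y)-H(y)$ is constant.

**Step 1: exponential moments.** Let $s$ be real and $\theta=sn^{-G}$. We claim that, for suitable $B$ and $s_0$,
$$\mathbb Ee^{\theta\mathbf Y_k}\le\exp\big(B|s|^2(k/n)^{2\gamma'}\big)\qquad(k\le n,\ |s|\le s_0).$$
Put $x=|s|(k/n)^{\gamma'}$. For a split of $k$ in proportions $y$ and $\bar y$, put $u=1-y^{2\gamma'}-\bar y^{2\gamma'}\in[0,1]$. The induction step requires
$$\sum w\,\big(e^{\theta\boldsymbol\Delta-Bx^2u}-1\big)\le0.$$
If $s_0$ is small in terms of $B$, the bracket is at most $\theta\boldsymbol\Delta+Cx^2|D|^2-Bx^2u/2$. By (22) and (9), the sum is then nonpositive for $B$ large. Thus the functions $\Phi_n$ are analytic and uniformly bounded in the tube $|\Im s|<s_0$.

**Step 2: residuals with analytic coefficients.** Let $\mathcal O$ be the algebra of functions analytic in this tube that grow at most polynomially in each smaller tube. An estimate $O(\cdot)$ *in $\mathcal O$* allows a factor $(1+|s|)^N$ in each smaller tube. Let $\mathcal A(\mathcal O)$ denote the sequences with complete expansions in this sense.

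A function is *$J$-flat* if it has no Taylor terms of degree at most $J$. A sequence $F\in\mathcal A(\mathcal O)$ is *admissible, with limit $g$*, if each $F_n-1$ is $1$-flat and $F_n=g+O(n^{-\delta})$.

In the variable $s$, the residual and its linearization are
$$\mathcal R[F]_n=\sum_kw_{n,k}\big\{F_n(s)-e^{isD_{n,k}}F_k(sy^G)F_{n-k}(s\bar y^G)\big\},$$
$$\mathcal L^F[U]_n=\sum_kw_{n,k}\big\{U_n(s)-e^{isD_{n,k}}\big(U_k(sy^G)F_{n-k}(s\bar y^G)+F_k(sy^G)U_{n-k}(s\bar y^G)\big)\big\}.$$
Their continuous counterparts are
$$\mathcal R_0[g]=\int_0^1\big\{(1+isD)g(s)-e^{isD}g(sy^G)g(s\bar y^G)\big\}\rho\,dy,$$
$$\mathcal L_\mu u=\int_0^1\big\{(1+isD)u(s)-e^{isD}\big(y^\mu u(sy^G)g(s\bar y^G)+\bar y^\mu g(sy^G)u(s\bar y^G)\big)\big\}\rho\,dy.$$

**Lemma 8.** *If $F,U\in\mathcal A(\mathcal O)$, then $\mathcal R[F]$ and $\mathcal L^F[U]$ belong to $\mathcal A(\mathcal O)$. Now let $F$ be admissible with limit $g$.*

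*(a) $\mathcal R[F]=\mathcal R_0[g]+O(n^{-\delta'})$.*

*(b) Let $U\in\mathcal A(\mathcal O)$ be $J$-flat, with $U_n=n^\mu\log^ln\;u+O(n^{\Re\mu-\delta})$ and $\Re\mu+(J+1)\gamma'\ge2$. Then*
$$\mathcal L^F[U]_n=n^\mu\log^ln\;\mathcal L_\mu u+\sum_{l'<l}n^\mu\log^{l'}n\;u_{l'}+O(n^{\Re\mu-\delta'})$$
*for some $u_{l'}\in\mathcal O$.*

*The exponent $\delta'$ depends only on the recurrence and on $\delta$.*

*Proof.* By (21), $e^{isD_{n,k}}$ is the product of $e^{isH(y)}$ and three members of $\mathcal A(\mathcal O)$. These are evaluated at $(n,s)$, $(k,sy^G)$ and $(n-k,s\bar y^G)$, and can be absorbed into the other factors.

Now repeat the proof of Lemma 2. For $u\in\mathcal O$, Taylor's formula and Cauchy's estimates show that $\chi(y)e^{isH(y)}u(sy^G)$ is a profile with values in $\mathcal O$. If $u$ is replaced by a remainder that is $O(k^{-A'})$ in $\mathcal O$, the coefficients and the error in its expansion at $y=0$ are $O(k^{-A'})$. That is all the proof of Lemma 2 used.

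For (a), add $isD_{n,k}F_n(s)$ inside the braces. By (22), this does not change the sum. For $y\le1/2$ we have, in $\mathcal O$,
$$F_k(sy^G)=1+O(y^{2\gamma'}),\qquad F_{n-k}(s\bar y^G)=F_n(s)+O(y),$$
and symmetrically for $y\ge1/2$. The braces are thus $O(|D_{n,k}|^2+\eta)=O(\eta^{\beta+\delta})$, and (8) applies.

For (b), add $isD_{n,k}U_n(s)$ and argue in the same way, writing $\log k=\log n+\log y$. The one new term is controlled by flatness, which gives $y^\mu u(sy^G)=O(y^2)$. The same bounds show that the error term of $U$ contributes $O(n^{\Re\mu-\delta})$. ∎

**Step 3: the limit law.** Let $\Phi^{[j]}_n$ be the Taylor polynomial of $\Phi_n$ of degree $j$, and let $\Phi_n^{(j)}$ be its homogeneous part of degree $j$. We claim that every $\Phi^{[j]}$ is admissible. This is clear for $\Phi^{[1]}=1$.

The part of degree $j$ of the equation $\mathcal R[\Phi]=0$ reads
$$\mathcal D\big[\Phi^{(j)}_n(\theta n^G)\big]=-\mathcal R\big[\Phi^{[j-1]}\big]_n^{(j)}(\theta n^G).\tag{23}$$
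The substitution $\theta\mapsto\theta n^G$ acts on homogeneous polynomials of degree $j$ as a matrix $n^M$. The eigenvalues of $M$ have real part $j\gamma$, which exceeds $1$ for $j\ge2$. Lemma 8(a), Theorem 1(a) and Lemma 4(b) give the claim for $j$.

Thus all Taylor coefficients of $\Phi_n$ converge. By Step 1 and Vitali's theorem, $\Phi_n$ converges to a function $g\in\mathcal O$, which is a characteristic function. Lemma 8(a), applied to each $\Phi^{[j]}$, shows that all Taylor coefficients of $\mathcal R_0[g]$ vanish. Hence $\mathcal R_0[g]=0$.

Let $Q\ge0$ be the covariance form of the limit law. The part of degree two of $\mathcal R_0[g]=0$ is
$$\int_0^1\big\{Q(s)-Q(sy^G)-Q(s\bar y^G)\big\}\rho\,dy=\int_0^1(sD(y))^2\rho\,dy.$$
By (ND), the right side is positive for real $s\ne0$. So $Q$ is positive definite.

**Step 4: the linearized equation.** We claim the following. *If $v\in\mathcal O$ is $J$-flat and $q:=\Re\mu+(J+1)\gamma'\ge2$, then $\mathcal L_\mu u=v$ has a $J$-flat solution $u\in\mathcal O$.*

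We obtain $u$ as a limit of discrete solutions. Define $U_1=0$ and determine $U_n$ recursively from
$$\mathcal L^\Phi[U]_n=n^\mu v,$$
where $\Phi$ is the true characteristic function. Each $U_n$ is analytic in the tube and $J$-flat.

Fix $n$ and $s$, and let $\theta=sn^{-G}$. For $k\le n$, the numbers $M_k=\mathbb E|e^{i\theta\mathbf Y_k}|$ lie in $[1,C]$, by Jensen's inequality and Step 1. The weights
$$\widetilde w_{k,j}=w_{k,j}\,|e^{i\theta\boldsymbol\Delta_{k,j}}|\,M_jM_{k-j}/M_k$$
have sum $Z_k$ and are at least $c\,w_{k,j}$. The numbers $V_k=|U_k(\theta k^G)|/M_k$ satisfy
$$\sum_j\widetilde w_{k,j}(V_k-V_j-V_{k-j})\le|k^\mu v(\theta k^G)|\le C\,n^{\Re\mu}(1+|s|)^N(k/n)^q.$$
Both (9) and the comparison principle hold for $\widetilde w$. Hence $n^{-\mu}U_n=O(1)$ in $\mathcal O$.

The homogeneous part of degree $j>J$ of $U_n$ obeys an equation like (23). Its right side is the part of degree $j$ of
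$$n^\mu v-\mathcal L^{\Phi^{[j]}}\big[U^{[j-1]}\big]_n.$$
The relevant eigenvalues now have real part $\Re\mu+j\gamma>1$. By induction, using Lemma 8(b), Theorem 1(a) and Lemma 4(b), each Taylor coefficient of $n^{-\mu}U_n$ lies in $\mathcal A$ and equals a constant plus $O(n^{-\delta})$.

Vitali's theorem gives a limit $u\in\mathcal O$. By Lemma 8(b), applied to Taylor polynomials, $\mathcal L_\mu u-v$ has no Taylor terms. So $\mathcal L_\mu u=v$.

**Step 5: successive corrections.** Given $A$, choose $J\ge2$ with $(J+1)\gamma'\ge A+2$. Start from
$$F_1=1,\qquad F_n=g+\Phi_n^{[J]}-g^{[J]}\quad(n\ge2).$$
This sequence is admissible and has the exact Taylor polynomials of degree $J$. Its residual is therefore $J$-flat. By Lemma 8(a), the residual is also $O(n^{-\delta})$.

Let $n^\mu\log^ln\;v$ be a term of the residual with $\Re\mu\ge-A$, chosen with $l$ largest for this $\mu$. Solve $\mathcal L_\mu u=-v$ by Step 4. Add $U_n=n^\mu\log^ln\;u$ to $F_n$ for $n\ge2$.

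The residual changes by $\mathcal L^F[U]$ and by a quadratic term, which is $O(n^{2\Re\mu}\log^{2l}n)$ by flatness. By Lemma 8(b), the chosen term disappears. The new terms either have the same $\mu$ and a lower power of $\log n$, or have order at most $\Re\mu-\delta'$.

Throughout the process $F_n=g+O(n^{-\delta/2})$, so $\delta'$ stays fixed. Finitely many corrections therefore lower the order of the residual by $\delta'$. After finitely many such rounds, the residual is $J$-flat and $O(n^{-A})$ in $\mathcal O$.

For real $s$, apply Lemma 5 to $\widetilde\phi_k=F_k(s(k/n)^G)$. Take $q=(J+1)\gamma'-A$ and $\varepsilon=Cn^{-A}(1+|s|)^N$. We get $\Phi_n(s)=F_n(s)+O(\varepsilon)$ whenever $\varepsilon$ is small. For the other $s$ the bound is trivial after $N$ is increased.

This proves (20), with $g_{\lambda,l}\in\mathcal O$ and $g_{0,0}=g$. By uniqueness of expansions, the coefficients do not depend on $A$ or $J$.

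### 4.4 Fourier inversion

Let $S_k$ denote $\sigma_k$ in the setting of §4.2 and the matrix $k^G$ in the setting of §4.3. For large $k$, the normalized costs have bounded fourth moments and covariance bounded below. Hence
$$|\phi_k(\theta)|\le1-c|\theta S_k|^2$$
when $|\theta S_k|$ is below a small constant.

For $0<|\theta|\le\theta_0$, with $\theta_0$ small, choose $N$ so that $|\theta S_k|$ lies between two such constants for all $k\in[N,LN]$. We have $|\theta S_n|\le C(n/N)^C$ for $n\ge N$, and $|\theta S_n|\le C$ for $n<N$. Lemma 6 therefore gives
$$|\phi_n(\theta)|\le C\exp\big(-c|\theta S_n|^c\big)\qquad(|\theta|\le\theta_0).\tag{24}$$

We next show that the functions $g_{\lambda,l}$ of §4.3 decay rapidly. Take $A>-\Re\lambda$. Apply (6) to the sum in (20), with $m=\lceil|s|^B\rceil$ and $B$ large. By (24), for large real $s$,
$$|g_{\lambda,l}(s)|\le Cm^{-\Re\lambda}\log^Cm\;\big(e^{-c|s|^c}+m^{-A}|s|^N\big).$$
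Since $B$ is arbitrary, $g_{\lambda,l}$ decays faster than any power. All its derivatives grow at most polynomially, so by interpolation they decay rapidly too. Thus $g_{\lambda,l}$ is the Fourier transform of a Schwartz function $h_{\lambda,l}$.

*Proof of Theorem 2.* In case (a), the characteristic function of $Y_n$ at $\theta$ is $\Phi_n(s)$, where $s$ is $\theta$ times the first row of $n^G$. Use (20) with $A+2$ in place of $A$, and compare with the Fourier transform of the centred measure $\nu_n^{A+2}$.

For $|s|\le n^{1/(N+1)}$, the two transforms differ by $O(n^{-A-1})$. Near the origin, both are $1+O(|s|)$. For larger $s$, both are smaller than every power of $1/n$. This follows from (24), Lemma 7 and the rapid decay just proved. It holds up to $|\theta|=n^A$ under (N) and up to $|\theta|=\pi$ under (L).

Under (L), Fourier inversion on $[-\pi,\pi]$ gives (14). Under (N) we use Esseen's inequality [8, §XVI.3]. For a probability measure $\mu$ and a real measure $\nu$ of mass $1$ with density bounded by $B$, it states that
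$$\sup_x|(\mu-\nu)(-\infty,x]|\le\frac1\pi\int_{-T}^T|\widehat\mu-\widehat\nu|\,\frac{d\theta}{|\theta|}+\frac{24B}{\pi T}.$$
Taking $T=n^A$ gives (13). In both cases, the terms of order less than $-A$ can then be dropped.

In case (b) the argument is the same. Use (19) for $\sigma_n|\theta|\le\epsilon_n^{-1/4}$, and use (24) and Lemma 7 beyond that point. ∎

**Remark.** The approximations above have exact Taylor coefficients up to a degree $J$ that is arbitrary. Hence the moments of $h_{\lambda,l}$ are the coefficients of $n^\lambda\log^ln$ in the moments of the normalized cost. They determine $h_{\lambda,l}$, because its Fourier transform is analytic. So the moment expansions determine the expansion of the law, term by term.

## 5. Applications

### 5.1 The three classical models

We return to the tolls of [10], with the index shifted where sizes count internal nodes.

**Theorem 3.** *In the following cases Theorem 2 applies, with $d=1$ in part (a). It gives point probabilities when $\alpha$ is a positive integer, and the distribution function otherwise.*

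| Model | Toll | Scale of $X_n-f_n$ | Error, for every $A$ |
|---|---|---|---|
| Binary search tree | $\log n$, or $n^\alpha$ with $0<\alpha<\frac12$ | $\sqrt n$ | $n^{-A}$ |
| | $n^{1/2}$ | $\sqrt{n\log n}$ | $\log^{-A}n$ |
| | $n^\alpha$, $\alpha>\frac12$ | $n^\alpha$ | $n^{-A}$ |
| Uniform binary tree, union–find tree | $\log n$ | $\sqrt{n\log n}$ | $\log^{-A}n$ |
| | $n^\alpha$, $\alpha>0$ | $n^{\alpha+1/2}$ | $n^{-A}$ |

*Proof.* The logarithm and the noninteger powers satisfy (N). Positive integer powers satisfy (L), since $i^\alpha$ is not eventually constant modulo any prime.

By §2.2, $\gamma_*$ may be taken arbitrarily close to $\max(\beta,0)$. For the toll $n^\alpha$, Lemma 4(b) shows that $P$ is a single monomial, of order $\alpha+\max(\beta,0)$. It is a pure power, except that at order $1$ it is a multiple of $n\log n$.

For the logarithmic toll in a binary search tree, Lemma 4(a) gives $\gamma<1/2$. In the other two models, $f_n=c_1n+O(\sqrt n)$ by [10, §§5.2–5.3]. There $\gamma<1/2$ is impossible: by (7) it would give $\mathcal Df=O(\sqrt n)$, whereas $Z_nt_n\asymp\sqrt n\log n$. ∎

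In particular, the proportion of binary trees of size $n$ with path length $m$ has the expansion (2) with $\gamma=3/2$. Its leading term is the centred Airy density. The same type of expansion holds for the union–find cost with a linear toll.

### 5.2 The shape functional

The toll $\log n$ on uniform binary trees defines Fill's shape functional [9]. Fill and Kapur [12] proved that it is asymptotically normal. We can now find the exact rate.

By [10, §5.2], $f_n=c_1n-2\sqrt{\pi n}+O(1)$. Put
$$E=\sqrt y+\sqrt{\bar y}-1,\qquad I=y\log y+\bar y\log\bar y.$$
The substitution $y=\sin^2u$ gives the first two integrals below, and differentiation of beta integrals gives the third:
$$\int E^2\rho=8(1-\log2),\qquad\int E^3\rho=8(3\log2-2),\qquad\int EI\rho=4\pi-\pi^2-8\log2.$$

By (17),
$$\mathcal D\kappa_2=\sum w\,\Delta^2,\qquad\mathcal D\kappa_3=\sum w\,\big(\Delta^3+3\Delta\Delta^{(2)}\big).$$
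Apply (8) and Lemma 4(b), with $\Psi'(1)=4\pi$ and $\Psi(3/2)=4$. We recover the known estimate $\kappa_2\sim c_2\,n\log n$ with $c_2=8(1-\log2)$. We also find $\kappa_3\sim c_3n^{3/2}$, where
$$c_3=12\sqrt\pi\,(1-\log2)(\pi^2-4\pi+8\log2)-16\pi^{3/2}(3\log2-2)\approx11.5.$$
By Theorem 2(b), the Kolmogorov distance from the standardized shape functional to the normal law is asymptotic to
$$\frac{c_3}{6\sqrt{2\pi}\,c_2^{3/2}}\,(\log n)^{-3/2}.$$

### 5.3 Oscillating costs

In median-of-$(2r+1)$ Quicksort, $\Psi$ has nonreal zeros of real part greater than $1/2$ when $r\ge59$. This is the source of the phase change found by Chern and Hwang [4].

Suppose that the toll satisfies (N) or (L), and that $P$ comes from one pair of simple conjugate zeros of this kind. Then $d=2$, and in a suitable basis $n^G$ is $n^\gamma$ times a rotation through an angle proportional to $\log n$. Theorem 2(a) expands the law to all orders, in terms of projections of fixed planar densities onto a rotating line.

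## 6. Perspectives

Two restrictions in Theorem 2 remain. At the threshold $\gamma=1/2$ we reach every logarithmic order but no polynomial one. The case $\beta=0$, $\gamma>1/2$ is not covered, because $Z_n$ is then logarithmic and $1/Z_n$ leaves the scale $\mathcal A$. Theorem 1 does hold in that case. Polynomial tolls that fail (L) are also excluded from Theorem 2; when their coefficients are incommensurable, the accuracy should depend on Diophantine properties.

Our errors are absolute, so they say little about the far tails. We have also treated only binary splits. For quadtrees and the other differential models of [10, §6.2], the stability and analyticity arguments of Section 4 appear to carry over. What is missing is an analogue of Lemma 2 for their multiway splitting laws.
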